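\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cc}{\mathcal C}
\newcommand{\ca}{\mathcal A}
\newcommand{\cp}{\mathcal P}
\newcommand{\cs}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\mov}{mov}

\title{Tur\'an's theorem in uniformly dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
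The \emph{star} $S_t^{(k)}$ is the $k$-uniform hypergraph obtained from the complete graph $K_t$ by adding the same $k-2$ new vertices to every edge. Reiher, R\"odl and Schacht extended Mantel's theorem to uniformly dense hypergraphs by proving that the $(k-2)$-uniform Tur\'an density of $S_3^{(k)}$ is $2^{1-k}$. The matching extension of Tur\'an's theorem asks for $\pi_{k-2}(S_t^{(k)})$. For $k=3$ and large $t$ this density was found by Lamaison and Wu, whose range of $t$ was widened by Lin and Zhou.

We determine $\pi_{k-2}(S_t^{(k)})$ for every uniformity $k$ and all sufficiently large $t$. For odd $t=q+1$ we prove that
\[ \pi_{k-2}(S_t^{(k)})=k!\,[x^k]\,(2e^{x/q}-1)^{q/2}. \]
For even $t$ and $k\ge4$ the density is given by a different formula, whose value is irrational already for $k=4$.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Tur\'an and of Erd\H{o}s and Stone give the Tur\'an density of every graph, whereas few Tur\'an densities are known for $k$-uniform hypergraphs ($k$-graphs) with $k\ge3$. Erd\H{o}s and S\'os~\cite{ES} suggested studying host $3$-graphs that are dense on all large vertex sets, and Reiher, R\"odl and Schacht~\cite{RRSM} developed this setting in every uniformity. For a $(k-2)$-graph $G$, let $\mathcal K_k(G)$ be the family of $k$-sets that span cliques in $G$. A $k$-graph $H=(V,E)$ is \emph{$(d,\mu,k-2)$-dense} if every $(k-2)$-graph $G$ on $V$ satisfies
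\[ |E\cap\mathcal K_k(G)|\ge d\,|\mathcal K_k(G)|-\mu|V|^k. \]
The \emph{$(k-2)$-uniform Tur\'an density} $\pi_{k-2}(F)$ is the supremum of all $d$ such that, for every $\mu>0$, there are arbitrarily large $F$-free $(d,\mu,k-2)$-dense $k$-graphs.

The \emph{suspension} $G^{(k)}$ of a graph $G$ is obtained by adding a fixed set of $k-2$ new vertices, the \emph{center}, to every edge of $G$. The vertices of $G$ are its \emph{leaves}. The \emph{star} $S_t^{(k)}$ is the suspension of the complete graph on $t$ vertices. The main result of~\cite{RRSM} is the following version of Mantel's theorem:
\begin{equation}\label{eq:mantel}
\pi_{k-2}(S_3^{(k)})=2^{1-k}.
\end{equation}
The same paper poses the problem of determining $\pi_{k-2}(F)$ for general $F$. The instance that corresponds to Tur\'an's theorem is the following. Its case $k=3$ is Problem~3.4 in Schacht's ICM survey~\cite{S}.

\begin{problem}\label{prob}
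Determine $\pi_{k-2}(S_t^{(k)})$ for $k\ge3$ and $t\ge4$.
\end{problem}

For $k=3$, Reiher, R\"odl and Schacht~\cite{RRSW} proved the lower bound $(t^2-5t+7)/(t-1)^2$. Lamaison and Wu~\cite{LW} showed that it is tight for $t\ge48$, and Lin and Zhou~\cite{LZ} did so for $t\ge9$. To our knowledge, no case of Problem~\ref{prob} with $k\ge4$ has been solved. We solve it for every $k$ and all large $t$. Write $[x^k]$ for the coefficient of $x^k$, and put
\[ \rho_k(q):=k!\,[x^k]\,(2e^{x/q}-1)^{q/2}. \]
For even $q$ let $\lambda_k(q):=\rho_k(q)$, and for odd $q\ge5$ let
\begin{equation}\label{eq:lambda}
\lambda_k(q):=\max_{\substack{a,b\ge0\\(q-3)a+3b=1}}k!\,[x^k]\,(2e^{ax}-1)^{(q-3)/2}\,(1+3bx\,e^{bx}).
\end{equation}

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is $t_0(k)$ such that $\pi_{k-2}(S_t^{(k)})=\lambda_k(t-1)$ for all $t\ge t_0(k)$.
\end{theorem}

Note that $\rho_2(q)=1-1/q$ is Tur\'an's density, $\rho_3(t-1)$ is the value in~\cite{LW,LZ}, and $\rho_k(2)$ is the value in~\eqref{eq:mantel}. We do not settle the cases $t<t_0(k)$. A threshold depending on $k$ is unavoidable, because for each odd $t\ge21$ the formula fails when $k$ is large (Proposition~\ref{prop:fail}).

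Theorem~\ref{thm:main} has the following consequence of Erd\H{o}s--Stone type.

\begin{corollary}\label{cor:ES}
If $G$ is a graph with $\chi(G)\ge t_0(k)$, then $\pi_{k-2}(G^{(k)})=\lambda_k(\chi(G)-1)$.
\end{corollary}

The parity of $t$ plays no role for $k=3$, but it does in the next uniformity.

\begin{corollary}\label{cor:four}
Let $q$ be sufficiently large. If $q$ is even, then $\pi_2(S_{q+1}^{(4)})=1-6/q+15/q^2-13/q^3$. If $q$ is odd, then $\pi_2(S_{q+1}^{(4)})$ is an algebraic number of degree three.
\end{corollary}

Other results on these densities include~\cite{GKV,RRSW} and the recent solution of the tetrahedron problem~\cite{B,KKL} for $k=3$, and~\cite{LSWZ,Y} for general $k$.

We use the palette theorem of Lin, Sun, Wang and Zhou~\cite{LSWZ}, and we take our basic strategy from~\cite{LW,LZ}. That strategy bounds the density of a palette by inclusion--exclusion, and controls the resulting degrees by a Caro--Wei inequality in an auxiliary digraph together with a tangent estimate. For $k=3$ two rounds of inclusion--exclusion suffice. For $k\ge4$ we need the whole expansion, and for even $t$ we also need a sharp parity inequality for doubly stochastic matrices. A discrete form of this parity effect was found by Mudrock and Sharbel~\cite{MS}, who determined the maximum number of DP-colorings of $K_4$ and related it to signed graphs.

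Section~\ref{sec:prelim} gives the construction and the degree estimates, and reduces Theorem~\ref{thm:main} to an upper bound. Section~\ref{sec:main} proves this bound, apart from a rigidity lemma that is proved in Section~\ref{sec:rigid}. Section~\ref{sec:concl} discusses small stars, and the appendix verifies Corollary~\ref{cor:four}.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:concl}, the uniformity $k$ is fixed and $q=t-1$ tends to infinity. All $O(\cdot)$ and $o(\cdot)$ terms depend only on $k$. In particular, they are uniform over colors. We write $[n]=\{1,\dots,n\}$.

\begin{definition}
A \emph{palette} is a pair $\cp=(\cc,\ca)$, where $\cc$ is a finite set of colors and $\ca\subseteq\cc^k$. Its \emph{density} is $d(\cp)=|\ca|/|\cc|^k$. It is \emph{$F$-good} if there are an order $\prec$ of $V(F)$ and a map $\varphi:\binom{V(F)}{k-1}\to\cc$ such that
\[ \bigl(\varphi(e\setminus\{v_1\}),\dots,\varphi(e\setminus\{v_k\})\bigr)\in\ca \]
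for every edge $e=\{v_1\prec\dots\prec v_k\}$ of $F$. Otherwise it is \emph{$F$-bad}.
\end{definition}

The next theorem is due to Lamaison~\cite{L} for $k=3$.

\begin{theorem}[Lin, Sun, Wang and Zhou~\cite{LSWZ}]\label{thm:pal}
For every $k\ge3$ and every $k$-graph $F$, the density $\pi_{k-2}(F)$ is the supremum of $d(\cp)$ over all $F$-bad palettes $\cp$.
\end{theorem}

Consider an ordered and colored suspension with center $K$. A leaf $v$ has \emph{gap} $g\in[k-1]$ if exactly $g-1$ vertices of $K$ precede it. Its \emph{color} is $\varphi(K\cup\{v\})$. Suppose that $u\prec v$ are adjacent leaves with gaps $g\le h$ and colors $a,b$. Then
\begin{equation}\label{eq:gaps}
\text{the tuple of the edge $K\cup\{u,v\}$ has $b$ in position $g$ and $a$ in position $h+1$.}
\end{equation}
Its other entries are the colors of sets that contain both $u$ and $v$, and these sets lie in no other edge.

\subsection{The lower-bound construction}\label{sec:lower}

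Let $\Omega=[q]^{k-1}$. We call the coordinates $c(1),\dots,c(k-1)$ of a color $c\in\Omega$ its \emph{labels}. Put
\[ \ca_\Omega:=\{(c_1,\dots,c_k)\in\Omega^k:\ c_i(j-1)\ne c_j(i)\text{ for all }i<j\}. \]
Suppose that $(\Omega,\ca_\Omega)$ is $G^{(k)}$-good. Give a leaf with gap $g$ and color $a$ the value $a(g)$. By~\eqref{eq:gaps}, this is a proper $q$-coloring of $G$. So the palette is $G^{(k)}$-bad whenever $\chi(G)>q$.

For a probability distribution $\nu$ on $\Omega$, let $d(\nu)$ be the probability that $k$ independent samples from $\nu$ form a tuple of $\ca_\Omega$. Deleting or duplicating colors keeps a palette bad. Hence Theorem~\ref{thm:pal} and rational approximation give $\pi_{k-2}(G^{(k)})\ge d(\nu)$ whenever $\chi(G)>q$.

Call a permutation a \emph{near-involution} if it has one cycle of length three and all its other cycles have length two. Let $\sigma$ be a fixed-point-free involution of $[q]$ if $q$ is even, and a near-involution if $q$ is odd. Let $\nu$ be the law of $(\sigma z,\sigma^2z,\dots,\sigma^{k-1}z)$, where $z\in[q]$ is random. For even $q$ we take $z$ uniform. For odd $q$ we give probability $b$ to each point of the $3$-cycle and probability $a$ to every other point.

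Given independent samples $z_1,\dots,z_k$, put $y_i=\sigma^{-i}z_i$. These are again independent copies of $z$, and the condition defining $\ca_\Omega$ becomes
\begin{equation}\label{eq:y}
y_i\ne\sigma y_j\qquad\text{for all }i<j.
\end{equation}
Different cycles of $\sigma$ do not interact in~\eqref{eq:y}. Inside a $2$-cycle, the valid sequences of length $n\ge1$ are the two constant ones. Inside a $3$-cycle, they are the $3n$ sequences $y,\dots,y,\sigma y,\dots,\sigma y$ with a nonempty first run. The exponential generating functions of these counts are $2e^x-1$ and $1+3xe^x$. Multiplying over the cycles, we find that $d(\nu)=\lambda_k(q)$ for the best choice of $a,b$. Therefore
\begin{equation}\label{eq:lower}
\pi_{k-2}(G^{(k)})\ge\lambda_k(q)\qquad\text{whenever }\chi(G)>q.
\end{equation}

We record three facts about these numbers. First, the union bound with $z$ uniform gives $\lambda_k(q)\ge1-\binom k2/q$.

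Second, for a graph $\Gamma$ on $[k]$, let $|\Gamma|$ be its number of edges and let its \emph{rank} $\rk\Gamma$ be the number of edges in a spanning forest. For even $q$, the probability that $y_i=\sigma y_j$ for all $ij\in\Gamma$ is $q^{-\rk\Gamma}$ if $\Gamma$ is bipartite, and $0$ otherwise. Inclusion--exclusion yields
\begin{equation}\label{eq:rho}
\rho_k(q)=\sum_{\Gamma\text{ bipartite}}(-1)^{|\Gamma|}q^{-\rk\Gamma}.
\end{equation}
Both sides are polynomials in $1/q$, so~\eqref{eq:rho} also holds for odd $q$.

Third, we have
\begin{equation}\label{eq:logs}
\begin{aligned}
\log(2e^x-1)&=2x-x^2+x^3-\tfrac{13}{12}x^4+\cdots,\\
\log(1+3xe^x)&=3x-\tfrac32x^2+\tfrac32x^3-\tfrac74x^4+\cdots.
\end{aligned}
\end{equation}
Thus $1+3xe^x=(2e^x-1)^{3/2}(1-x^4/8+\cdots)$. The series $(2e^{x/q}-1)^{q/2}$ tends to $e^x$ coefficientwise. So for odd $q$ the choice $a=b=1/q$ gives $\lambda_3(q)\ge\rho_3(q)$ and
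\begin{equation}\label{eq:oddlower}
\lambda_k(q)\ge\rho_k(q)-\Bigl(3\tbinom k4+o(1)\Bigr)q^{-4}.
\end{equation}

\subsection{Auxiliary digraphs and degree estimates}

By~\eqref{eq:gaps}, only the projections of a palette to pairs of positions matter.

\begin{definition}
A \emph{system} $\cs$ consists of a finite color set $\cc$, a positive probability distribution $w$ on $\cc$, and sets $B_{ij}\subseteq\cc^2$ for $1\le i<j\le k$. Let $X_1,\dots,X_k$ be independent with law $w$. We say that $i$ and $j$ \emph{conflict} if $(X_i,X_j)\in B_{ij}$, and we denote this event by $E_{ij}=E_{ji}$. The \emph{density} $d(\cs)$ is the probability that there is no conflict. For $i\ne j$ put $\beta_{ij}(a):=\PP(E_{ij}\mid X_i=a)$.
\end{definition}

The following digraph extends the one in~\cite{LW} from two layers to $k-1$. The \emph{auxiliary digraph} $D_\cs$ has vertex set $\cc\times[k-1]$, with \emph{layers} $\cc_g=\cc\times\{g\}$. The vertex $(a,g)$ has weight $w(a)$. For $g\le h$ there is an arc $(a,g)\to(b,h)$ when $(b,a)\notin B_{g,h+1}$. If $g<h$, each such arc is accompanied by its reverse.

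We call $\cs$ \emph{$q$-free} if $D_\cs$ has no loop and no copy of the transitive tournament $T_{q+1}$. For example, a distribution $\nu$ on $\Omega$ defines a system on its support, in which $E_{ij}$ is the event $X_i(j-1)=X_j(i)$. This system has density $d(\nu)$. It is $q$-free, since $(c,g)\mapsto c(g)$ properly colors its digraph.

\begin{lemma}\label{lem:system}
For every $S_{q+1}^{(k)}$-bad palette $\cp$ there is a $q$-free system $\cs$ with $d(\cs)\ge d(\cp)$.
\end{lemma}

\begin{proof}
Let $w$ be uniform, and let $B_{ij}$ consist of the pairs that occur in positions $i,j$ of no tuple of $\cp$. Then $d(\cs)\ge d(\cp)$.

Suppose that $D_\cs$ contains $T_{q+1}$. For each of its vertices $(a,g)$, create a leaf with gap $g$ and color $a$, and order the leaves in each gap as in the tournament. By~\eqref{eq:gaps} and the sentence following it, every edge of the star can be completed to a tuple of $\cp$, independently of the other edges. This contradicts badness. A loop at $(a,g)$ gives the same contradiction, with all leaves having gap $g$ and color $a$.
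\end{proof}

Consider a digraph with positive vertex weights $w$. A \emph{non-arc} is an ordered pair $(x,y)$, possibly with $x=y$, that is not an arc. Its weight is $w(x)w(y)$. Let $\bar e(U,U')$ be the weight of the non-arcs in $U\times U'$. Let $\bar d^+(x)$ be the weight of the set of all $y$ such that $(x,y)$ is a non-arc, and define $\bar d^-(x)$ using the pairs $(y,x)$.

Part (i) below is a weighted form of the Caro--Wei inequality in~\cite[Lemma~6]{LW}. Part (ii) adapts F\"uredi's stability argument~\cite{F}.

\begin{lemma}\label{lem:CW}
Let $D$ be a loopless $T_{q+1}$-free weighted digraph on $V$.
\begin{enumerate}
\item[(i)] For either sign, $\sum_{x\in V}w(x)/\bar d^{\pm}(x)\le q$.
\item[(ii)] There is a partition $V=V_1\cup\dots\cup V_q$, with empty parts allowed, such that
\[ \bar e(V,V)\ge\sum_jw(V_j)^2+\frac12\sum_{j\ne l}\bar e(V_j,V_l). \]
\end{enumerate}
\end{lemma}

\begin{proof}
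Put $U_1=V$. While $U_j$ is nonempty, choose a vertex $v_j$ and a sign that minimize $\bar d^\pm(v_j)$ in $D[U_j]$. Let $V_j\ni v_j$ be the corresponding set of non-neighbors in $U_j$, and put $U_{j+1}=U_j\setminus V_j$. Each $v_j$ sends arcs to all later chosen vertices or receives arcs from all of them. So the chosen vertices span a transitive tournament, and there are at most $q$ steps.

Every $x\in V_j$ has $\bar d^+(x),\bar d^-(x)\ge w(V_j)$, even within $D[U_j]$. This proves (i). It also shows that $\bar e(V_j,U_j)+\bar e(U_j,V_j)\ge2w(V_j)^2$, and summing over $j$ gives (ii).
\end{proof}

Call a system \emph{optimal} if it is $q$-free, its density is at least $\lambda_k(q)$, and no other distribution on its colors gives a larger density. Optimality takes the place of the minimal counterexample in~\cite{LW,LZ}. Put
\[ \Phi_w(a):=\sum_{i=1}^k\PP(\text{no conflict}\mid X_i=a). \]
This is the partial derivative of the density with respect to $w(a)$. So an optimal system satisfies
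\begin{equation}\label{eq:lagrange}
\Phi_w(a)=k\,d(\cs)\qquad\text{for all }a\in\cc.
\end{equation}
It follows that
\begin{equation}\label{eq:maxdeg}
\beta_{ij}(a)\le k-\Phi_w(a)\le k\tbinom k2/q.
\end{equation}

\begin{lemma}\label{lem:degrees}
Let $\cs$ be optimal and put $\eps:=\sum_{i<j}(\PP(E_{ij})-1/q)$. Then $\eps\ge0$, and for all $i\ne j$,
\[ \PP(E_{ij})=1/q+O(\eps)\qquad\text{and}\qquad\EE\bigl(\beta_{ij}(X_i)-1/q\bigr)^2=O(\eps/q). \]
\end{lemma}

\begin{proof}
For a vertex $x=(a,g)$ of $D_\cs$, the layer $\cc_h$ contributes
\begin{equation}\label{eq:dict}
\beta_{h+1,g}(a)\text{ to }\bar d^+(x)\text{ if }h\ge g,\qquad\beta_{h,g+1}(a)\text{ to }\bar d^-(x)\text{ if }h\le g.
\end{equation}
If $h\ne g$, it contributes equally to both degrees.

For $S\subseteq[k-1]$, let $\cc_S=\bigcup_{g\in S}\cc_g$ and $\eps_S=\bar e(\cc_S,\cc_S)-|S|^2/q$. We use the identity
\[ y=2y_0-\frac{y_0^2}{y}+\frac{(y-y_0)^2}{y} \]
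with $y_0=|S|/q$ and $y=\bar d_S^\pm(x)$, the degree in $D_\cs[\cc_S]$. Multiply it by $w(x)$ and sum over $x\in\cc_S$. By Lemma~\ref{lem:CW}(i) and~\eqref{eq:maxdeg},
\begin{equation}\label{eq:tangent}
\eps_S\ge c_k\,q\sum_{x\in\cc_S}w(x)\bigl(\bar d_S^\pm(x)-|S|/q\bigr)^2
\end{equation}
for some constant $c_k>0$.

For $g\le h$ we have $\bar e(\cc_g,\cc_h)=\bar e(\cc_h,\cc_g)=\PP(E_{g,h+1})$. Hence the average of $\eps_S$ over all $2^{k-1}$ sets $S$ is exactly $\eps/2$. Thus $0\le\eps_S\le2^{k-2}\eps$ for every $S$. The sets $S=\{g\}$ now give both estimates for $\{i,j\}=\{g,g+1\}$, by~\eqref{eq:dict} and~\eqref{eq:tangent}. Subtracting these contributions, the sets $S=\{g,h\}$ with $g<h$ give them for $\{i,j\}=\{g,h+1\}$.
\end{proof}

The upper bound that we need is the following. It is proved in the next section.

\begin{theorem}\label{thm:system}
For every $k\ge3$ and all sufficiently large $q$, every $q$-free system has density at most $\lambda_k(q)$.
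\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:ES}]
Let $\chi(G)=q+1$. An $S_{q+1}^{(k)}$-good palette is also $G^{(k)}$-good: replace each leaf by a color class of $G$, placed consecutively, and pull back $\varphi$. So Theorem~\ref{thm:pal}, Lemma~\ref{lem:system} and Theorem~\ref{thm:system} give $\pi_{k-2}(G^{(k)})\le\lambda_k(q)$. The reverse inequality is~\eqref{eq:lower}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first write the density of an optimal system as $\rho_k(q)$ minus three nonnegative terms. This settles even $q$. For odd $q$ we use the smallness of these terms to recover the construction.

For a graph $\Gamma$ on $[k]$, let $E_\Gamma=\bigcap_{ij\in\Gamma}E_{ij}$. The \emph{conflict graph} is the random graph on $[k]$ formed by the conflicting pairs. A path with three edges in it is \emph{open} if its ends do not conflict. Let $\tau$ be the expected number of triangles in the conflict graph, and let $4\kappa$ be the expected number of open paths. Thus $\kappa=\sum_J\kappa_J$, where $J$ ranges over the $4$-subsets of $[k]$ and
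\[ \kappa_J:=\sum_{\text{$4$-cycles $C$ on $J$}}\ \frac14\sum_{e\in C}\bigl(\PP(E_{C-e})-\PP(E_C)\bigr). \]

\begin{lemma}\label{lem:expansion}
In an optimal system $\cs$, every forest $\Gamma$ with $n\ge1$ edges satisfies
\begin{equation}\label{eq:forest}
\PP(E_\Gamma)=q^{-n}+O(\eps q^{1-n}).
\end{equation}
Moreover,
\[ d(\cs)=\rho_k(q)-\bigl(1+O(1/q)\bigr)(\eps+\tau+\kappa). \]
\end{lemma}

\begin{proof}
Write $\mathbf 1_{E_{ij}}=1/q+Z_{ij}$. By~\eqref{eq:maxdeg}, we have $\EE(|Z_{ij}|\mid X_i)=O(1/q)$. After expanding the product, \eqref{eq:forest} follows once we show that $\EE\prod_{e\in\Gamma}Z_e=O(\eps q^{1-n})$ for every forest with $n\ge1$ edges.

If some component is a single edge, then it contributes $O(\eps)$, and the other edges contribute $O(q^{1-n})$. Otherwise we integrate over two leaves in one component. This produces two factors of the form $\beta_{ij}(X_i)-1/q$, and we bound their product by the sum of their squares. Given any one variable, the remaining $n-2$ edges contribute $O(q^{2-n})$. By Lemma~\ref{lem:degrees}, each square has expectation $O(\eps/q)$. This proves~\eqref{eq:forest}.

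Now compare $d(\cs)=\sum_\Gamma(-1)^{|\Gamma|}\PP(E_\Gamma)$ with~\eqref{eq:rho} term by term. The single edges contribute $-\eps$ to the difference, and the triangles contribute $-\tau$. By~\eqref{eq:forest}, the $4$-cycles contribute $-\kappa+O(\eps/q)$, and the remaining forests contribute $O(\eps/q)$. A graph that properly contains a triangle has an edge with an end outside that triangle, so it contributes $O(\tau/q)$ by~\eqref{eq:maxdeg}.

Every other $\Gamma$ has at least five non-isolated vertices. Let $\Gamma_0$ be a spanning forest of $\Gamma$. No set of four vertices contains all edges of $\Gamma_0$. So, by~\eqref{eq:maxdeg}, the probability that $E_{\Gamma_0}$ holds and the conflict graph has a triangle or an open path is $O((\tau+\kappa)/q)$. In a graph with no triangle and no open path, every component is complete bipartite. Such a graph contains $\Gamma$ if and only if it contains $\Gamma_0$ and $\Gamma$ is bipartite. Together with~\eqref{eq:forest}, this shows that $\Gamma$ contributes $O((\eps+\tau+\kappa)/q)$ to the difference.
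\end{proof}

\subsection{The case of even $q$}

\begin{theorem}\label{thm:even}
Let $q$ be large. If $q$ is even or $k=3$, then every optimal system has density at most $\lambda_k(q)$.
\end{theorem}

\begin{proof}
Since $\eps,\tau,\kappa\ge0$, Lemma~\ref{lem:expansion} gives $d(\cs)\le\rho_k(q)$. In both cases $\rho_k(q)\le\lambda_k(q)$.
\end{proof}

\subsection{The case of odd $q$}

Here and in Section~\ref{sec:rigid}, let $k\ge4$ and let $q$ be large and odd. By~\eqref{eq:oddlower} and Lemma~\ref{lem:expansion}, every optimal system satisfies
\begin{equation}\label{eq:budget}
\eps+\tau+\kappa\le\Bigl(3\tbinom k4+o(1)\Bigr)q^{-4}.
\end{equation}
We first reduce the problem to distributions on $\Omega$.

\begin{lemma}\label{lem:partite}
If $\cs$ is optimal, then $d(\cs)\le d(\nu)$ for some distribution $\nu$ on $\Omega$.
\end{lemma}

\begin{proof}
We show that $D_\cs$ is $q$-colorable. Apply Lemma~\ref{lem:CW}(ii) to $D_\cs$. By Lemma~\ref{lem:degrees} and~\eqref{eq:budget}, we have $\bar e(V,V)=(k-1)^2/q+O(q^{-4})$. Hence $w(V_j)=(k-1)/q+O(q^{-2})$ for all $j$. Moreover, the non-arcs between different parts and the arcs inside parts have total weight $O(q^{-4})$. Lemma~\ref{lem:degrees} and the Cauchy--Schwarz inequality give
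\[ w(V_j)\,w(V_j\cap\cc_h)\le\bar e(V_j,\cc_h)+O(q^{-4})\le w(V_j)/q+O(q^{-3}). \]
This holds for each of the $k-1$ layers, so $w(V_j\cap\cc_h)=1/q+O(q^{-2})$.

Suppose that we are given subsets of distinct parts, each of weight at least $q^{-3/2}$. Choose one vertex from each subset at random, proportionally to weight. The probability that a non-arc joins two chosen vertices is $O(q^3\cdot q^{-4})$. So these subsets have a transversal that spans a complete digraph.

It follows that every vertex $x$ has a part $V_{\psi(x)}$ in which the vertices joined to $x$ by some arc have weight less than $q^{-3/2}$. Otherwise $x$ and a complete transversal of its neighbors would span a $T_{q+1}$.

Given $X_i$, any two distinct conflicts occur together with probability $O(q^{-2})$. So~\eqref{eq:maxdeg} and Bonferroni's inequality yield, for every color $a$,
\[ \sum_{i\ne j}\beta_{ij}(a)\le\frac kq\binom k2-\frac kq\binom{k-1}2+O(q^{-2})=\frac{k(k-1)}q+O(q^{-2}). \]
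By~\eqref{eq:dict}, each of these $k(k-1)$ terms measures the non-neighbors of some vertex $x=(a,g)$ in one layer and one direction. The part $V_{\psi(x)}$ alone contributes at least $(1-o(1))/q$ to that term. Consequently, for every $x$, the vertices outside $V_{\psi(x)}$ that are not joined to $x$ in both directions have weight $o(1/q)$.

Suppose that $x\to x'$ is an arc with $\psi(x)=\psi(x')$. Then the other $q-1$ parts have a complete transversal joined to both $x$ and $x'$ in both directions, which gives a $T_{q+1}$. So $\psi$ is a proper coloring.

Let $\nu$ be the law of $(\psi(X_1,g))_{g\in[k-1]}$. For $i<j$, the equality $\psi(X_i,j-1)=\psi(X_j,i)$ forces $E_{ij}$. Hence $d(\cs)\le d(\nu)$.
\end{proof}

From now on, fix a distribution $\nu$ on $\Omega$ that maximizes $d(\nu)$. The system that it defines is optimal. For a signed measure $\xi$ on $\Omega$, let $\xi_g\in\mathbb R^q$ be its $g$th marginal.

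Suppose that $U\subseteq\Omega$ is such that $u\mapsto u(g)$ is a bijection from $U$ to $[q]$ for every $g$. Then, for $i\ne j$, each $u\in U$ in position $i$ conflicts with exactly one color $M_{ij}(u)\in U$ in position $j$. The maps $M_{ij}$ are permutations of $U$, with $M_{ji}=M_{ij}^{-1}$ and $M_{i,i+1}=\mathrm{id}$. The \emph{holonomy} of a closed walk on $[k]$ is the composition of these maps along the walk.

\begin{lemma}\label{lem:rigid}
There are a set $U$ as above and a near-involution $\sigma$ of $U$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\tau=o(q^{-4})$. Also $\nu_g(x)=1/q+o(q^{-2})$ for all $g$ and $x$, and $\nu(u)=(1+o(1))/q$ for all $u\in U$.
\item[(ii)] Every $M_{ij}$ is a power of $\sigma$, and every triangle has holonomy $\sigma^{\pm1}$. Of the three $4$-cycles on any four indices, two have trivial holonomy and one has holonomy $\sigma^{\pm2}$.
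\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:rigid} in Section~\ref{sec:rigid}. Here we use it to obtain the exact value.

\begin{theorem}\label{thm:odd}
We have $d(\nu)\le\lambda_k(q)$.
\end{theorem}

\begin{proof}
Call the colors in $U$ \emph{pure}, and the other colors in the support of $\nu$ \emph{stray}. Let $s$ be the total mass of the stray colors.

Call the cycles of $\sigma$ \emph{blocks}, and let $U_3$ be the block of size three. The maps $M_{ij}$ preserve blocks. So for each block $B$ the set $\{u(g):u\in B\}$ does not depend on $g$, and every label belongs to a unique block. Let $f(c)$ be the proportion of the $k-1$ labels of $c$ that belong to $U_3$.

For a signed measure $\xi$ on $\Omega$, let $\tilde\xi$ be the measure on $U$ that is constant on $U_3$, is constant on $U\setminus U_3$, and gives the functions $1$ and $f$ the same integrals as $\xi$. Put $\eta=\nu-\tilde\nu$. We shall show that $\eta=0$. Define the positive semidefinite form
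\[ Q(\xi,\zeta):=\Bigl\langle\sum_g\xi_g,\sum_g\zeta_g\Bigr\rangle+\sum_g\langle\xi_g,\zeta_g\rangle. \]
If $\delta_c$ is the unit mass at $c$, then $\sum_{i\ne j}\beta_{ij}(c)=Q(\nu,\delta_c)$. Since $Q(\tilde\xi,\delta_c)$ is an affine function of $f(c)$, we have
\begin{equation}\label{eq:orth}
Q(\tilde\xi,\zeta-\tilde\zeta)=0\qquad\text{for all }\xi,\zeta.
\end{equation}

\smallskip
\noindent\textbf{Step 1: $\|\eta\|_1=O(s)$.}
Let $\zeta$ be supported on $U$, with $\tilde\zeta=0$ and $\|\zeta\|_\infty\le2$. By~\eqref{eq:lagrange}, the function $\Phi_\nu$ is constant on $U$. The centralizer of $\sigma$ preserves $\tilde\nu$ and all conflicts between pure colors. Its orbits are $U_3$ and $U\setminus U_3$, so $\Phi_{\tilde\nu}$ is constant on each of these sets. Hence
\[ \sum_u\zeta(u)\bigl(\Phi_\nu(u)-\Phi_{\tilde\nu}(u)\bigr)=0. \]

Expand the left side by inclusion--exclusion. As $\zeta$ has total mass zero, the graphs with at most one edge contribute $-Q(\eta,\zeta)$. For a graph with at least two edges, replace $\nu$ by $\tilde\nu$ one position at a time. Each resulting term has $\eta$ in one position, $\zeta$ in another, and $\nu$ or $\tilde\nu$ elsewhere. The measures $\nu$, $\tilde\nu$ and $|\zeta|/q$ have mass $O(1)$ and marginals $O(1/q)$. So each term is $O(\|\eta\|_1\cdot q\cdot q^{-2})$. Thus
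\begin{equation}\label{eq:contract}
Q(\eta,\zeta)=O(\|\eta\|_1/q).
\end{equation}

Let $\xi$ be the restriction of $\nu$ to $U$, and put $\eta'=\xi-\tilde\xi$. Then $\|\eta-\eta'\|_1\le2s$. Obtain $\omega$ from $\eta'$ by scaling its restriction to each block, when nonzero, to Euclidean norm one. Take $\zeta=\omega-\tilde\omega$. Measures on different blocks are $Q$-orthogonal, and on $U$ the form $Q$ dominates the squared Euclidean norm. So~\eqref{eq:orth} gives
\[ Q(\eta',\zeta)=Q(\eta',\omega)\ge\sum_B\bigl\|\eta'|_B\bigr\|_2\ge\tfrac12\|\eta'\|_1. \]
Also $Q(\eta-\eta',\zeta)=O(s)$. Now~\eqref{eq:contract} yields $\|\eta\|_1=O(s)$.

\smallskip
\noindent\textbf{Step 2: expansion of $\Phi_\nu$.}
Place a color $c$ in position $i$. For $j\ne i$, let $u_j$ be the unique pure color in position $j$ that conflicts with it. The $4$-cycle $ijlm$ \emph{closes} if $M_{lm}M_{jl}(u_j)=u_m$. Let $n(c)$ be the number of pairs $(i,C)$ such that $C$ is a $4$-cycle through $i$ that does not close. Let $\tau(c)$ be the sum of $\PP(E_C\mid X_i=c)$ over all $i$ and all triangles $C$ through $i$. We claim that
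\begin{equation}\label{eq:phi}
\Phi_\nu(c)=\Phi_0-Q(\nu,\delta_c)-(1+o(1))\tau(c)-n(c)q^{-3}+o(q^{-3}),
\end{equation}
where $\Phi_0$ does not depend on $c$.

To see this, we estimate $\PP(E_\Gamma\mid X_i=c)$ using Lemma~\ref{lem:rigid}(i). It does not depend on $c$ if $i$ is isolated in $\Gamma$, and it is $O(q^{-4})$ if $\rk\Gamma\ge4$. Single edges at $i$ give the term $Q(\nu,\delta_c)$. A forest with two or three edges gives $q^{-|\Gamma|}+o(q^{-3})$. A graph containing a triangle that avoids $i$ gives at most $\tau$. The triangles through $i$ give $\tau(c)$, and the graphs that properly contain one give $O(\tau(c)/q)$.

Only the $4$-cycles through $i$ remain. Conditioned on any one of its labels, a random color is pure with probability $1-o(1)$. So such a cycle gives $(1+o(1))q^{-3}$ if it closes, and $o(q^{-3})$ otherwise. This proves~\eqref{eq:phi}.

\smallskip
\noindent\textbf{Step 3: there are no stray colors.}
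Put
\[ R(c):=q^3\bigl(\Phi_0-Q(\nu,\delta_c)-\Phi_\nu(c)\bigr)-4\tbinom k4f(c). \]
For a pure color $u$, Lemma~\ref{lem:rigid} gives $n(u)=4\binom k4f(u)$ and $\tau(u)\le3\tau/\nu(u)=o(q^{-3})$. So $R(u)=o(1)$ by~\eqref{eq:phi}. We claim that $R(c)\ge1-o(1)$ for every stray color $c$.

Suppose first that the labels of $c$ do not all belong to one block. Fix $i$ and three further indices $j,l,m$. These select three coordinates of $c$, whose labels belong to the blocks of $u_j,u_l,u_m$. If these blocks are not all equal, then at least two of the three $4$-cycles fail to close. If they all equal $U_3$, then at least one fails to close, since otherwise going twice around the triangle $jlm$ would fix $u_j$. So the number of failures is always at least one third of the number of selected labels that belong to $U_3$. For some choice of indices it exceeds this bound by at least one. Summing over all choices gives $n(c)\ge4\binom k4f(c)+1$, as required.

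Suppose next that all labels of $c$ belong to one block. Let $\theta_g$ be the permutation of $[q]$ that sends $u(g)$ to $u(g+1)$ for each pure $u$. Colors $c_1,c_2,c_3$ in positions $g,g+1,g+2$ form a triangle exactly when
\[ c_1(g)=c_2(g),\qquad c_2(g+1)=c_3(g+1),\qquad c_1(g+1)=c_3(g). \]
Pure colors form no triangle, so $\theta_g$ has no fixed point. It therefore permutes the labels of each block cyclically. As $c$ is not pure, there is a $g$ with $c(g+1)\in\{c(g),\theta_g^2c(g)\}$. Then $c$ forms a triangle with two pure colors, as $c_1$ in the first case and as $c_2$ in the second. Hence $\tau(c)\ge(1-o(1))q^{-2}$, and the claim follows.

The measure $\eta$ integrates $1$, $f$ and $\Phi_\nu$ to zero, and it agrees with $\nu$ on the stray colors. By Step~1 and~\eqref{eq:orth},
\[ (1-o(1))s\le\sum_c\eta(c)R(c)=-q^3Q(\nu,\eta)=-q^3Q(\eta,\eta)\le0. \]
So $s=0$, and Step~1 gives $\nu=\tilde\nu$.

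\smallskip
\noindent\textbf{Step 4: counting.}
We count conflict-free assignments of colors from one block to $n\ge1$ given positions. For a block of size two there are at most two, since the first color determines the others.

For $U_3$ there are three choices in the first position. Identify $U_3$ with $\mathbb Z_3$ in each of the other positions, so that $\sigma$ adds one and the color $0$ conflicts with the first choice. Between two such positions $j,l$, the map $M_{jl}$ is a translation. It is nonzero, because pure colors form no triangle. Orient the pair from $j$ to $l$ if the translation is $+1$. In a conflict-free assignment only the colors $1$ and $2$ occur, and no arc leaves the set of positions colored $1$. In a tournament on $n-1$ vertices, the sets with no outgoing arc form a chain, so there are at most $n$ of them. This gives at most $3n$ assignments.

Let $b$ and $a$ be the values of $\nu$ on $U_3$ and on $U\setminus U_3$. Multiplying generating functions as in Section~\ref{sec:lower}, we see that $d(\nu)$ is at most the expression maximized in~\eqref{eq:lambda}.
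\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Suppose that a $q$-free system has density larger than $\lambda_k(q)$. Replace its distribution by one that maximizes the density, and delete the colors of weight zero. The result is an optimal system of density larger than $\lambda_k(q)$. If $q$ is even or $k=3$, this contradicts Theorem~\ref{thm:even}. Otherwise it contradicts Lemma~\ref{lem:partite} and Theorem~\ref{thm:odd}.
\end{proof}

\section{Proof of the rigidity lemma}\label{sec:rigid}

We show that, because $q$ is odd, every set of four indices contributes at least $(3-o(1))q^{-4}$ to $\kappa$. This exhausts the right side of~\eqref{eq:budget}, and the structure of $\nu$ then follows from near-equality.

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
For $i<j$, say that $X_i$ \emph{shows} the label $X_i(j-1)$ to $j$, and that $X_j$ shows $X_j(i)$ to $i$. Two positions conflict when they show each other the same label.

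\smallskip
\noindent\textbf{Step 1: uniform marginals.}
Put $\Delta_g=\nu_g-1/q$. Since $\PP(E_{ij})=\langle\nu_i,\nu_{j-1}\rangle$ for $i<j$, we have
\begin{equation}\label{eq:marg}
2\eps=\Bigl\|\sum_g\Delta_g\Bigr\|_2^2+\sum_g\|\Delta_g\|_2^2.
\end{equation}
By~\eqref{eq:budget}, it follows that $\|\Delta_g\|_1=O(q^{-3/2})$. Coupling each coordinate with a uniform label, we obtain a distribution $\nu'$ on $\Omega$ with uniform marginals and $\|\nu-\nu'\|_1=O(q^{-3/2})$. Write $\PP'$ for probabilities under $\nu'$.

Let $C$ be a cycle of length $n$. Replace $\nu$ by $\nu'$ one position at a time. Given the color in that position, the event $E_C$ has probability $O(q^{1-n})$. So $\PP'(E_C)=\PP(E_C)+o(q^{-n})$. In particular, every triangle $C$ has $q^3\PP'(E_C)=o(1)$. By~\eqref{eq:forest}, every $4$-set $J$ satisfies
\begin{equation}\label{eq:kJ}
q^4\kappa_J=3q-q^4\sum_{\text{$4$-cycles $C$ on $J$}}\PP'(E_C)+o(1).
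\end{equation}

\smallskip
\noindent\textbf{Step 2: the parity inequality.}
Let $J=\{i,j,l,m\}$, in any order. Consider a vertex of the triangle $ijl$, and the joint law under $\nu'$ of the two labels that it shows inside this triangle. Multiplied by $q$, this law is a doubly stochastic matrix. By Birkhoff's theorem, it is the expectation of a random permutation matrix. For each of the $q$ pairs in that permutation, draw the label shown to $m$ from its conditional law.

This produces a random \emph{list} of $q$ triples of labels, and a uniform entry of the random list has the correct law. Choose the lists of $i$, $j$ and $l$ independently. Each probability $\PP'(E_\Gamma)$ is linear in the law of each position, so we may compute it for fixed lists and then average.

For $x\in[q]$, let $j_x$ be the entry in the list of $j$ that shows $x$ to $l$. Let $l_x$ be the entry in the list of $l$ that shows $x$ to $j$. Let $i_x$ be the entry in the list of $i$ that conflicts with $j_x$. Define a permutation $\gamma$ of $[q]$ by requiring that $i_x$ conflicts with $l_{\gamma x}$. Write $\fix$ and $\mov$ for the numbers of fixed and moved points. Then
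\begin{equation}\label{eq:fix}
\EE\fix(\gamma)=q^3\,\PP'(E_{ij}\cap E_{jl}\cap E_{il})=o(1).
\end{equation}

Let $I_x$, $J_x$ and $L_x$ be the events that $X_m$ conflicts with $i_x$, $j_x$ and $l_x$. Each has probability $1/q$. Put
\[ N(x,y):=q\,\PP'(J_x\cap L_y)\in[0,1],\qquad\Sigma:=\sum_{x,y}N(x,y). \]
These quantities depend only on the lists of $j$ and $l$. Also $\EE\Sigma=q^3\PP'(E_{jm}\cap E_{lm})=q$. The three $4$-cycles on $J$ give
\begin{align*}
q^4\sum_C\PP'(E_C)&=q\,\EE\sum_x\bigl(\PP'(J_x\cap L_{\gamma x})+\PP'(I_x\cap L_x)+\PP'(I_x\cap J_{\gamma x})\bigr)\\
&\le q+\EE\sum_x\bigl(N(x,\gamma x)+N(\gamma x,x)\bigr),
\end{align*}
because the last two probabilities sum to at most $\PP'(I_x)+\PP'(J_{\gamma x}\cap L_x)$.

Let $H_\gamma=\{(x,y):y=\gamma^{\pm1}x\}$, and let $\Sigma_\gamma$ be the sum of $N$ outside $H_\gamma$. We have $|H_\gamma|=q+\mov(\gamma^2)$. The last displayed sum counts $q-\mov(\gamma^2)$ pairs of $H_\gamma$ twice and the others once. So it is at most $\Sigma-\Sigma_\gamma+q-\mov(\gamma^2)$. Define
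\[ Y:=\mov(\gamma^2)-3+4\fix(\gamma)+\Sigma_\gamma. \]
Then~\eqref{eq:kJ} and~\eqref{eq:fix} yield
\[ q^4\kappa_J\ge3+\EE Y-o(1). \]

Since $q$ is odd, $\gamma$ has a cycle of odd length. Hence $Y\ge0$, and $Y<1$ forces $\gamma$ to be a near-involution. Summing over $J$ and comparing with~\eqref{eq:budget}, we conclude that
\begin{equation}\label{eq:tight}
\eps+\tau=o(q^{-4}),\qquad q^4\kappa_J=3+o(1),\qquad\EE Y=o(1).
\end{equation}
This holds for every $J$, every ordering of $J$ and every choice of Birkhoff decompositions. By~\eqref{eq:marg}, the first two assertions of (i) follow.

\smallskip
\noindent\textbf{Step 3: the permutations are almost deterministic.}
Fix $g\in[k-2]$. Take $(i,j,l)=(g,g+1,g+2)$ and any fourth index $m$. Inside this triangle, all three positions show their coordinates $g$ and $g+1$. So we may use three independent copies $\theta^i,\theta^j,\theta^l$ of one random permutation $\theta$, which sends coordinate $g$ to coordinate $g+1$. Then
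\[ \gamma=\theta^l\theta^i(\theta^j)^{-1}. \]
We claim that $\theta$ takes a single value with probability $1-o(1)$.

We have $\Sigma\le|H_\gamma|+\Sigma_\gamma\le q+3+Y$ and $\EE\Sigma=q$. So $\Sigma\ge q-1/4$ with probability at least $1/13-o(1)$. Call a pair of lists for $j$ and $l$ \emph{typical} if $\Sigma\ge q-1/4$ and the conditional expectation of $Y$ is at most $\sqrt{\EE Y}$. Typical pairs have probability at least $1/13-o(1)$.

Fix a typical pair, and let $\gamma,\gamma'$ arise from two values of $\theta^i$ with $Y<1/4$. Both are near-involutions, and $N$ has sum greater than $q-3/4$ on $H_\gamma\cap H_{\gamma'}$. This intersection has even size, so it contains at least $q+1$ of the $q+3$ pairs of $H_\gamma$. Viewed as graphs, $H_\gamma$ and $H_{\gamma'}$ therefore share all but at most one of their edges. Each consists of a triangle and a perfect matching of the remaining points, and such a graph is determined by all but one of its edges. Hence $\gamma'=\gamma^{\pm1}$. It follows that $\theta$ takes one of at most two values $\alpha,\alpha'$ with probability $1-o(1)$.

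Suppose that, along a sequence of values of $q$, both $\alpha$ and $\alpha'$ have probability bounded away from zero. By~\eqref{eq:fix}, none of the eight choices $\theta^i,\theta^j,\theta^l\in\{\alpha,\alpha'\}$ gives $\gamma$ a fixed point. Choose a typical pair with $\theta^j,\theta^l\in\{\alpha,\alpha'\}$, and put $\phi=(\theta^j)^{-1}\theta^l$. Conjugating by $\theta^j$ in the previous paragraph, we see that $\omega:=\phi\alpha$ is a near-involution and $\phi\alpha'=\omega^{-1}$.

If $\phi=\mathrm{id}$, then $\alpha'=\alpha^{-1}$. The choice $(\theta^i,\theta^j,\theta^l)=(\alpha,\alpha',\alpha)$ now gives $\gamma=\omega^3$. Otherwise we may assume by symmetry that $\phi=\alpha^{-1}\alpha'$. Then $\phi=\omega^{-2}$, and the choice $(\alpha,\alpha,\alpha)$ gives $\gamma=\alpha=\omega^3$. Both cases are impossible, since $\omega^3$ has fixed points. This proves the claim.

Let $\theta_g$ be the likely value of $\theta$. Then $\PP'(X_1(g+1)=\theta_gx\mid X_1(g)=x)=1-o(1)$, uniformly in $x$. Put
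\[ U:=\{(x,\theta_1x,\theta_2\theta_1x,\dots,\theta_{k-2}\cdots\theta_1x):x\in[q]\}. \]
Every $u\in U$ has $\nu'(u)=(1-o(1))/q$. Since $\|\nu-\nu'\|_1=o(1/q)$, this completes the proof of (i).

\smallskip
\noindent\textbf{Step 4: the holonomies.}
A fixed point of the holonomy of a triangle would contribute $(1+o(1))q^{-3}$ to $\tau$, so there is none. Each point moved by the holonomy of a $4$-cycle on $J$ contributes $(1+o(1))q^{-4}$ to $\kappa_J$. By~\eqref{eq:tight}, the three $4$-cycles on $J$ move at most three points in total. A nontrivial permutation moves at least two points, so two of these cycles have trivial holonomy.

Take any triangle in $J$, and let $m$ be the fourth index. Name the vertices of the triangle $i,j,l$ so that the cycles $mijl$ and $milj$ have trivial holonomy. Then
\[ M_{ml}=M_{jl}M_{ij}M_{mi}\qquad\text{and}\qquad M_{mj}=M_{lj}M_{il}M_{mi}. \]
So, at any vertex of the triangle, the holonomy of every closed walk in $J$ is a power of the holonomy of the triangle. The third $4$-cycle gives the power $\pm2$, and it moves at most three points. As $q$ is odd, the holonomy of the triangle is a near-involution.

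It also follows that two triangles through a vertex $i$ that share an edge generate the same cyclic group at $i$. Hence all triangles through $i$ generate the same group. Since $M_{i,i+1}=\mathrm{id}$, this group does not depend on $i$. It has order six, and its generators are $\sigma^{\pm1}$ for some near-involution $\sigma$. Finally, for $j\ge i+2$, the triangle on $i,i+1,j$ gives $M_{ij}=M_{i+1,j}\sigma^{\pm1}$. By induction on $j-i$, every $M_{ij}$ is a power of $\sigma$. This proves (ii).
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:main} settles Problem~\ref{prob} for all but finitely many stars in each uniformity. By~\eqref{eq:mantel}, the same formula also holds for $t=3$ and every $k$. Nevertheless, it does not hold for all pairs $(k,t)$.

\begin{proposition}\label{prop:fail}
For every odd $t\ge21$ and all sufficiently large $k$, we have $\pi_{k-2}(S_t^{(k)})>\lambda_k(t-1)$.
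\end{proposition}

\begin{proof}
Write $t=2s+7$ with $s\ge7$, and let $I$ be the set of odd numbers in $[k]$. Take a color $*$ of weight $1/2$, and let the $s$-subsets of $I$ share the remaining weight equally. Allow a tuple $(c_1,\dots,c_k)$ when the following conditions hold:
\begin{enumerate}
\item[(a)] if $i$ is even, then $c_i$ is a set;
\item[(b)] if $i$ is odd, then $c_i=*$ or $i\in c_i$;
\item[(c)] if $c_i$ and $c_{i+1}$ are both sets, then they are disjoint.
\end{enumerate}
Conditions (a) and (b) hold with probability $2^{-k}(1+s/|I|)^{|I|}$. Given these, (c) fails at each $i$ with probability $O_s(k^{-2})$. So, after duplicating colors, we obtain a palette of density $(e^s-o(1))2^{-k}$ as $k\to\infty$.

Suppose that this palette is good for a star, and apply~\eqref{eq:gaps}. Among three leaves of color $*$, the middle one would have a gap that is both odd and even. So there are at most two such leaves.

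Next let $v_1\prec\dots\prec v_n$ be the leaves that are colored by sets and have odd gaps $g_1\le\dots\le g_n$. The color of $v_j$ contains $g_1,\dots,g_{j-1}$. In particular, the colors of $v_2,\dots,v_n$ all contain $g_1$, so (c) forces $g_2<\dots<g_n$. Considering the color of $v_n$, we get $n\le s+2$. The same argument in reverse order applies to even gaps.

Hence there are at most $2s+6$ leaves, and the palette is $S_t^{(k)}$-bad. On the other hand, $\lambda_k(2s+6)\le2^{s+3}2^{-k}$, and $e^s>2^{s+3}$ for $s\ge7$.
\end{proof}

Thus $t_0(k)$ must tend to infinity with $k$. We have not tried to estimate it, and its growth rate is an open question. In the first new uniformity we expect that no threshold is needed for odd $t$.

\begin{conjecture}
For every even $q\ge2$, we have $\pi_2(S_{q+1}^{(4)})=1-6/q+15/q^2-13/q^3$.
\end{conjecture}

Our proof loses large constants in the degree bound~\eqref{eq:maxdeg} and in the error terms of Lemma~\ref{lem:expansion}. Replacing these estimates by explicit local majorants, as Lin and Zhou~\cite{LZ} did for $k=3$, is a natural way to approach the conjecture.

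\appendix
\section{Exact evaluation in uniformity four}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
The value for even $q$ follows from~\eqref{eq:logs}. Let $q$ be odd, and put $n=q-3$ and $p_j=na^j+3b^j$. By~\eqref{eq:logs}, the function maximized in~\eqref{eq:lambda} is
\[ 1-6p_2+3p_2^2+12p_3-13p_4-3b^4. \]
Substitute $a=(1+3z)/q$ and $b=(1-nz)/q$. The function becomes the quartic
\[ P(z)=\rho_4(q)+q^{-4}\bigl(-3+12nz-18nAz^2-12nBz^3+3nCz^4\bigr), \]
where
\[ A=q^3-7q^2+14q-3,\qquad B=3q^3-32q^2+84q-9, \]
\[ C=9nq^2-13q(n^2-3n+9)-n^3=-5q^3+O(q^2). \]
The endpoint values $\rho_4(q-3)$ and $4/27$ are smaller than $P(0)$ for large $q$. So the maximum is attained at a zero $z_0$ of $P'$, and $1/z_0$ is a root of the monic integer polynomial
\[ h(y)=y^3-3Ay^2-3By+C. \]

As $q\to\infty$, the polynomial $-h(y)/q^3$ tends to $3y^2+9y+5$. Hence two roots of $h$ tend to $(-9\pm\sqrt{21})/6$. The third root satisfies $y=3A+O(1)$, and therefore
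\[ y=3A+\frac{3B}y-\frac C{y^2}=3A+3-\frac{11}q+O(q^{-2}). \]
For large $q$ none of the roots is an integer, so $h$ and $P'$ are irreducible over $\mathbb Q$. If $P(z_0)$ were rational, then the quartic $P-P(z_0)$ would be divisible by $(P')^2$, which has degree six. So $\lambda_4(q)=P(z_0)$ is an irrational element of the cubic field $\mathbb Q(z_0)$, and it has degree three.
\end{proof}

\end{document}
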